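# Relative exponentiability by the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Hua showed that a map $f$ in a preclan satisfies the Beck–Chevalley condition stably under pullback if and only if pushforward along $f$ in presheaves is a preclan morphism. We give a simpler proof. The pushforward is the nerve of the pullback functor, and the theorem holds for the nerve of any functor that preserves display maps. In that form its proof consists of one bijection and one commutative square. We also treat maps that lack some pullbacks.

## 1. The theorem

### Definitions

A *display class* in a category $\mathcal C$ is a class $\mathcal R$ of maps such that $\mathcal R$ contains the identities, and pullbacks of $\mathcal R$-maps along arbitrary maps exist and all belong to $\mathcal R$. If $\mathcal R$ is also closed under composition, then $(\mathcal C,\mathcal R)$ is a *preclan*. A *preclan morphism* is a functor preserving the distinguished maps and their pullbacks.

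Each slice $\mathcal C/Z$ inherits a display class, also written $\mathcal R$. We write $\mathrm{Hom}_Z$ for maps over $Z$, and $\mathcal R(Z)\subseteq\mathcal C/Z$ for the full subcategory on the $\mathcal R$-maps into $Z$.

We work in a universe in which $\mathcal C$ is small, and identify $\mathcal C$ with the representables in the presheaf category $\widehat{\mathcal C}$. A map of presheaves $M\to M'$ belongs to $\widehat{\mathcal R}$ if, for each $Z\in\mathcal C$, its pullback along each $Z\to M'$ is represented by an object of $\mathcal R(Z)$. By pullback pasting, $\widehat{\mathcal R}$ is a display class. Since the Yoneda embedding is fully faithful and preserves pullbacks, the definition also gives:

> **(Y)** A map of $\mathcal C$ is in $\widehat{\mathcal R}$ exactly when it is in $\mathcal R$. For $Z\in\mathcal C$, the inclusion $\mathcal R(Z)\to\widehat{\mathcal R}(Z)$ is an equivalence, and it commutes with pullback.

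The *Beck–Chevalley condition holds at* $f:Y\to X$ if, for every pullback square

$$
\begin{array}{ccc}
Y'&\xrightarrow{\ s'\ }&Y\\
{\scriptstyle f'}\downarrow&&\downarrow{\scriptstyle f}\\
X'&\xrightarrow{\ s\ }&X
\end{array}
$$

in $\mathcal C$, the functor $f'^*:\mathcal R(X')\to\mathcal R(Y')$ has a right adjoint $f'_*$ and the canonical map $s^*f_*\to f'_*s'^*$ is invertible.

For $Z\in\mathcal C/X$, let $f_Z:Y_Z\to Z$ be the pullback of $f$ formed in $\widehat{\mathcal C}$. We say that $f$ is *carrable* if all its pullbacks exist in $\mathcal C$, that is, if every $Y_Z$ is representable.

### Statement

**Theorem 1.** *Let $\mathcal R$ be a display class in $\mathcal C$, and let $f:Y\to X$ be a map of $\mathcal C$. Consider the following conditions.*

- **(1)** *The Beck–Chevalley condition holds at every pullback of $f$ in $\mathcal C$.*
- **(1⁺)** *For each $Z\in\mathcal C/X$, the functor $f_Z^*:\mathcal R(Z)\to\widehat{\mathcal R}(Y_Z)$ has a right adjoint, and the Beck–Chevalley map of each $s:W\to Z$ in $\mathcal C/X$ is invertible.*
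- **(2)** *The pushforward $\Pi_f:\widehat{\mathcal C}/Y\to\widehat{\mathcal C}/X$ preserves $\widehat{\mathcal R}$-maps and their pullbacks.*

*Then:*

- **(i)** *If $f$ is carrable, (1) and (2) are equivalent.*
- **(ii)** *If moreover $f^*:\mathcal C/X\to\mathcal C/Y$ has a right adjoint, they hold exactly when that right adjoint preserves $\mathcal R$-maps and their pullbacks.*
- **(iii)** *For arbitrary $f$, we have (2) $\Leftrightarrow$ (1⁺) $\Rightarrow$ (1).*

For preclans, (i) and (ii) give the main theorem on exponentiability in Hua's thesis [H, Theorem 1.3.1], which comes from joint work with Reid Barton. The thesis's separate theorems on path types and on the model in $\mathsf{Cat}$ are not treated here.

In [H], condition (1) carries the proviso "whenever such pullbacks exist". We read this as the hypothesis that $f$ is carrable, which the proof there uses [H, Lemma 1.3.9]. If the proviso only restricts (1) to those pullbacks that happen to exist, then (2) still implies (1), by (iii). The converse is then false, as Section 4 shows.

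### Previous work

For a display map $f$, these conditions belong to the theory of dependent products in display map categories and clans [T, J]. In that case Streicher showed that the Beck–Chevalley condition makes $f_*E$ universal in the whole slice [S, Theorem 1.28]. Over a base with finite limits, the maps satisfying (1) are the proper maps of Anel and Weinberger [AW].

The only proof of the full theorem that I know is the one in [H]. It has four stages.

1. It extends Streicher's result to maps $f$ outside $\mathcal R$ (1.2.2, 1.2.4, 1.2.5).
2. Following Joyal, it computes the adjoints of sliced functors. From these it derives a formula for pushforward along a pullback of $f$, and the distributivity law of $\Pi$ over $\Sigma$ (1.3.6–1.3.8).
3. It transfers the Beck–Chevalley condition to pullbacks of $f$ over arbitrary presheaves (1.3.9).
4. It proves the theorem for exponentiable maps in categories with finite limits (1.3.10), and applies this case to $\widehat{\mathcal C}$.

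### What is new

The proof below removes stages 2–4. We regard $\Pi_f$ as a nerve and read off its fibres over representables, using only the Yoneda lemma and the universal property of a pullback. Stage 1 becomes a single square, which handles both implications. Its idea, to test against an identity map, is Streicher's, and we prove it in full.

The result is a criterion for any functor that preserves display maps (Theorem 2). The functor need not have an adjoint or preserve any pullback. This criterion, part (iii) and the example in Section 4 go beyond [H].

The intermediate condition (c) below is an up-to-isomorphism form of the dependent right adjoints of [B+]. Describing such structure by an operation on a representable map of presheaves is an idea from natural models [A, GKNB]. No result of the cited works is used in the proofs.

## 2. When a nerve preserves display maps

Let $\mathcal A$ be a small category and $\mathcal B$ a locally small category, with display classes $\mathcal R$ and $\mathcal S$. Let $F:\mathcal A\to\mathcal B$ be a functor with $F(\mathcal R)\subseteq\mathcal S$. It induces functors $F_Z:\mathcal R(Z)\to\mathcal S(FZ)$, and it has a *nerve*

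$$
N:\mathcal B\to\widehat{\mathcal A},\qquad NB=\mathcal B(F-,B).
$$

Suppose $P\in\mathcal R(Z)$ and $E\in\mathcal S(FZ)$, and let $\varepsilon:FP\to E$ be a map over $FZ$. For $s:W\to Z$, let $q:s^*P\to P$ be the projection. The *restriction* of $\varepsilon$ along $s$ is the unique map

$$
\varepsilon_s:F(s^*P)\to(Fs)^*E
$$

over $FW$ whose composite with the projection to $E$ is $\varepsilon\circ Fq$.

If each $F_Z$ has a right adjoint $G_Z$, take $\varepsilon$ to be the counit $FG_ZE\to E$. The *Beck–Chevalley map*

$$
\beta:s^*G_ZE\to G_W(Fs)^*E
$$

is the transpose of $\varepsilon_s$. This is the usual mate of the comparison $\gamma:F_Ws^*\to(Fs)^*F_Z$, because $\varepsilon_s=(Fs)^*\varepsilon\circ\gamma$.

**Theorem 2.** *The following are equivalent.*

- **(a)** *Each $F_Z$ has a right adjoint, and all the Beck–Chevalley maps are invertible.*
- **(b)** *The nerve $N$ sends $\mathcal S$-maps to $\widehat{\mathcal R}$-maps.*

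*Proof.* For $Z\in\mathcal A$ and $E\in\mathcal S(FZ)$, define a presheaf $L_E$ on $\mathcal A/Z$ by

$$
L_E(V)=\mathrm{Hom}_{FZ}(FV,E).
$$

We show that (a) and (b) are both equivalent to

- **(c)** for all $Z$ and $E$, the presheaf $L_E$ is represented by an object of $\mathcal R(Z)$.

**(b) $\Leftrightarrow$ (c).** Let $p:T\to B$ be an $\mathcal S$-map. By Yoneda, a map $Z\to NB$ is a map $b:FZ\to B$. The pullback of $Np$ along it, regarded as a presheaf on $\mathcal A/Z$, sends $v:V\to Z$ to

$$
\{\,t:FV\to T\mid p\circ t=b\circ Fv\,\}\;\cong\;L_{b^*T}(V).
$$

This natural bijection is the universal property of $b^*T$. So each pullback of $Np$ to a representable is some $L_E$. Every $L_E$ arises in this way: take $p$ to be $E\to FZ$ and $b$ to be the identity. By the definition of $\widehat{\mathcal R}$, conditions (b) and (c) are therefore the same.

**(a) $\Leftrightarrow$ (c).** An object $P\in\mathcal R(Z)$ and an element $\varepsilon\in L_E(P)$ give maps

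$$
\theta^\varepsilon_V:\mathrm{Hom}_Z(V,P)\to L_E(V),\qquad h\mapsto\varepsilon\circ Fh.
$$

The pair $(P,\varepsilon)$ represents $L_E$ when $\theta^\varepsilon_V$ is bijective for all $V\in\mathcal A/Z$. Call $\varepsilon$ a *counit* when $\theta^\varepsilon_V$ is bijective for all $V\in\mathcal R(Z)$.

The functor $F_Z$ has a right adjoint exactly when every $E$ admits a counit. Given the right adjoints, $\beta$ is the map that factors $\varepsilon_s$ through the counit of $(Fs)^*E$. By uniqueness of universal arrows, $\beta$ is invertible exactly when $\varepsilon_s$ is itself a counit. Hence (a) says that every $E$ admits a pair $(P,\varepsilon)$ all of whose restrictions are counits. (The restriction along the identity is $\varepsilon$ itself.)

For $s:W\to Z$ and $V\in\mathcal A/W$, consider the square

$$
\begin{array}{ccc}
\mathrm{Hom}_W(V,s^*P)&\xrightarrow{\ \theta^{\varepsilon_s}_V\ }&\mathrm{Hom}_{FW}(FV,(Fs)^*E)\\[2pt]
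{\scriptstyle\cong}\downarrow&&\downarrow{\scriptstyle\cong}\\[2pt]
\mathrm{Hom}_Z(V,P)&\xrightarrow{\ \theta^{\varepsilon}_V\ }&\mathrm{Hom}_{FZ}(FV,E).
\end{array}
$$

The vertical maps compose with the pullback projections, so they are bijections. The square commutes, since both routes send $h$ to $\varepsilon\circ F(qh)$.

Thus $\varepsilon_s$ is a counit exactly when $\theta^\varepsilon$ is bijective at every object

$$
V\xrightarrow{\ r\ }W\xrightarrow{\ s\ }Z\qquad\text{with } r\in\mathcal R.
$$

As $s$ varies, these are all the objects of $\mathcal A/Z$, since $r$ may be an identity. So all restrictions of $\varepsilon$ are counits exactly when $(P,\varepsilon)$ represents $L_E$. ∎

## 3. Proof of Theorem 1

Apply Theorem 2 to

$$
F:(\mathcal C/X,\mathcal R)\to(\widehat{\mathcal C}/Y,\widehat{\mathcal R}),\qquad FZ=Y_Z.
$$

For a map $V\to Z$ over $X$, pullback pasting gives $FV\cong V\times_ZY_Z$. So $F$ preserves display maps, $F_Z$ is $f_Z^*$, and $\gamma$ is the canonical isomorphism between iterated pullbacks. Hence (a) is (1⁺).

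The standard equivalence $\widehat{\mathcal C}/X\simeq\widehat{\mathcal C/X}$ sends $M$ to $\mathrm{Hom}_X(-,M)$. It sends the objects of $\mathcal C/X$ to the representables, so it identifies the two classes $\widehat{\mathcal R}$. It also identifies $\Pi_f$ with the nerve of $F$, because

$$
\mathrm{Hom}_X(Z,\Pi_fB)\cong\mathrm{Hom}_Y(FZ,B)
$$

naturally in $Z$ and $B$. As a right adjoint, $\Pi_f$ preserves all pullbacks. Hence (b) is (2), and Theorem 2 gives (1⁺) $\Leftrightarrow$ (2).

The pullbacks of $f$ in $\mathcal C$ are the maps $f_Z$ with $Y_Z$ representable. The pullback squares of such an $f_Z$ in $\mathcal C$ come from the maps $s:W\to Z$ with $Y_W$ representable. By (Y), condition (1) is therefore (1⁺) restricted to these $Z$ and $W$. When $f$ is carrable this is no restriction. This proves (i) and (iii).

For (ii), apply Theorem 2 to $F=f^*:\mathcal C/X\to\mathcal C/Y$, with right adjoint $G$. Condition (a) is again (1). The presheaf $NB$ is represented by $GB$, naturally in $B$, so by (Y) condition (b) says that $G$ preserves $\mathcal R$-maps. It preserves pullbacks because it is a right adjoint. ∎

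## 4. Carrability cannot be dropped from (i)

**Proposition 3.** *There is a preclan with six objects containing a map that satisfies (1) but not (2).*

*Proof.* Let $K$ be the poset $\{y<x>z\}$, with $y$ and $z$ incomparable, and let $\mathcal C=K\times\{0<1\}$. Let $\mathcal R$ consist of the maps $(w,i)\to(w,j)$ that fix the first coordinate. The pullback of such a map along $(w',j')\to(w,j)$ is $(w',\min(i,j'))\to(w',j')$. Since $\mathcal R$ also contains the identities and is closed under composition, $(\mathcal C,\mathcal R)$ is a preclan. Let $f$ be the map $(y,1)\to(x,1)$.

The objects $(y,1)$ and $(z,j)$ have no common lower bound. So the pullbacks of $f$ that exist are the maps $g:(y,j)\to(w,j)$ with $w\in\{x,y\}$. For each of them, $g^*$ is the isomorphism of posets $(w,i)\mapsto(y,i)$, and its inverse is a right adjoint. For a pullback square of $g$ along $(w',j')\to(w,j)$, both Beck–Chevalley composites send $(y,i)$ to $(w',\min(i,j'))$. In a poset, the map between them must then be the identity. Hence (1) holds.

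Now apply $\Pi_f$ to the $\mathcal R$-map $(y,0)\to(y,1)$. The result is a subpresheaf of the terminal object $(x,1)$. It contains $c$ exactly when every common lower bound of $c$ and $(y,1)$ lies below $(y,0)$. So it is the sieve

$$
\{(x,0),\ (y,0),\ (z,0),\ (z,1)\}.
$$

This sieve has no greatest element, so it is not representable. Hence (2) fails. ∎
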